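\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\grade}{\mathbf{grade}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Bruhat intersections and category $\cO$]{Bruhat intersections, category $\cO$\\ and Lusztig's $\mathbf{a}$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

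\begin{abstract}
We explain why Lusztig's $\af$-function appears in the homological algebra of the Bruhat order. For every finite Weyl group, we embed the derived category of the incidence algebra of the Bruhat order into that of graded category $\cO$. We construct a module over the incidence algebra whose graded multiplicities are the Kazhdan-Lusztig polynomials and whose constant term is the regular module. The grade of every module relative to it is expressed through the $\af$-function. We deduce that the homology of the intersection of two principal Bruhat ideals, one of which is rationally smooth, is controlled by the Kazhdan-Lusztig preorders and the $\af$-function. The theorem of Mazorchuk and Tenner on boolean permutations follows, in all types. In the other direction, we show that this homology gives obstructions for Kostant's problem.
\end{abstract}

\maketitle

\section{Introduction and description of results}

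Let $W$ be a finite Weyl group with longest element $w_0$, and let $A$ be the complex incidence algebra of its Bruhat order. The \emph{grade} of an $A$-module $M$ is the least $i$ with $\Ext_A^i(M,A)\neq0$. For the simple module $L_v$, where $v\in W$, it is determined by the homology of the intersections $B(v)\cap B(w)$ of principal Bruhat ideals.

These grades were first studied in connection with Auslander regularity, see \cite{IM,MT}. Computer calculations of Marczinzik showed that they often agree with Lusztig's $\af$-function. Mazorchuk and Tenner \cite{MT} proved that $\grade(L_v)=\af(v)$ for boolean permutations and for longest elements of parabolic subgroups. Their proof computes the two sides separately. The $\af$-function is defined by multiplying Kazhdan-Lusztig basis elements, and they point out that they know no connection between this basis and $A$ which would account for the equality. They also note that, in $\mathfrak S_4$, the equality fails exactly for the two singular Schubert varieties, and ask whether this reflects something general \cite[Remark~7.2]{MT}.

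In this paper we find the missing connection. Let $p_{x,w}(q)$ be the Kazhdan-Lusztig polynomials. An element $v$ is \emph{rationally smooth} if $p_{x,v}=1$ for all $x\le v$. Let $\cO_0$ be the principal block of category $\cO$, let $\cO_0^{\mathbb Z}$ be its graded lift, and let $\sL_x$ be the simple module of highest weight $w_0x\cdot0$. For $A$-modules $K$ and $M$, set
$$\grade_K(M):=\min\{i:\Ext^i_A(M,K)\neq0\}.$$
Our first main result is the following.

\begin{theorem}\label{thm:A}
Let $W$ be a finite Weyl group.
\begin{enumerate}[label=(\alph*)]
\item There is a fully faithful triangulated functor $\Phi:\cD^b(A)\to\cD^b(\cO_0^{\mathbb Z})$ which sends indecomposable projective modules to Verma modules. We have $\Phi L_v\cong\sL_v$ if and only if $v$ is rationally smooth.
\item There are graded $A$-modules $K_w$, for $w\in W$, in which $L_x$ has graded multiplicity $p_{x,w}(q)$, such that $A$ is a direct summand of $K:=\bigoplus_wK_w$ and, for every $A$-module $M\neq0$,
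$$\grade(M)\ \ge\ \grade_K(M)\ =\ \min\{\af(x)+j\,:\,[H^{-j}(\Phi M):\sL_x]\neq0\}.$$
\item If $v$ is rationally smooth, then $\grade(L_v)\ge\grade_K(L_v)=\af(v)$.
\end{enumerate}
\end{theorem}

The summand $A$ of $K$ corresponds to the constant terms of the Kazhdan-Lusztig polynomials. So the ordinary grade sees the constant term of an invariant which is given by the $\af$-function. For $\mathfrak S_4$ the module $K$ is projective and the two grades coincide, which accounts for the role of smoothness in the computer data.

The second main result can be stated without representation theory. We write $H_r$ for the homology of an order ideal, where $r$ is the length of the elements involved. We write $\le_L$ and $\le_R$ for the Kazhdan-Lusztig preorders, with $e$ minimal. There is also a permutation $v\mapsto v^\dagger$ of $W$, recalled in Subsection~\ref{ss:KL}. In $\mathfrak S_n$, it transposes both Robinson-Schensted tableaux of $v$.

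\begin{theorem}\label{thm:B}
Let $v,w\in W$ and assume that at least one of them is rationally smooth.
\begin{enumerate}[label=(\alph*)]
\item If $H_r(B(v)\cap B(w))\neq0$, then $w\le_Lw_0v$, $w\le_Rvw_0$ and
$$\ell(v)-\af(w_0w)\le r\le\ell(v)-\af(v),\qquad \ell(w)-\af(w_0v)\le r\le\ell(w)-\af(w).$$
\item Suppose that $\af(w_0w)\le\af(v)$. Then $B(v)\cap B(w)$ has non-zero homology if and only if $w=v^\dagger$ and $\ell(v)-\af(v)=\ell(w)-\af(w)$. In that case the homology is one-dimensional and lies in degree $\ell(v)-\af(v)$.
\end{enumerate}
\end{theorem}

Hultman observed that a common descent of $v$ and $w$ kills the homology, see \cite[Subsection~4.7]{MT}. Under the smoothness assumption, part (a) replaces descent sets by the full Kazhdan-Lusztig preorders. That assumption cannot be dropped, see Example~\ref{ex:singular}.

We give three applications. First, we obtain a short proof of $\grade(L_v)=\af(v)$ for boolean elements in all Weyl groups. Second, we show that the $\af$-function enforces Auslander's condition at rationally smooth elements. The full condition is now known to fail for $\mathfrak S_6$, by a computation in \cite{Ech} combined with \cite[Theorem~4.7]{KKM}. Third, we show that certain homology classes of Bruhat intersections force a negative answer to Kostant's problem. We do not obtain a closed formula for the ordinary grade of every simple module, and the inequality in Theorem~\ref{thm:A}(c) can be strict, see Example~\ref{ex:strict}.

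The input from category $\cO$ is known. The bounds on extensions from simple to tilting modules are due to Mazorchuk \cite{Ma2} and to Ko, Mazorchuk and Mr\dj en \cite{KMM5}, see also \cite{KMM6}. The grading on extensions between Verma modules is studied in \cite{Ma1}. Boe and Hunziker \cite{BH} relate BGG resolutions to rational smoothness. For first extensions, a link between category $\cO$ and the structure of the Bruhat order appears in \cite{KMM}. What is new here is the comparison of extensions over $A$ with extensions in $\cO$ in all degrees, and the consequences drawn from it.

Section~\ref{sec:prelim} fixes the combinatorial notation, and Section~\ref{sec:O} collects what we need about category $\cO$. In Section~\ref{sec:embedding} we construct $\Phi$ and $K$. The two theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:ordinary} treats ordinary grades and Auslander's condition, and Section~\ref{sec:kostant} treats Kostant's problem.

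\section{Bruhat order, its incidence algebra, and cells}\label{sec:prelim}

\subsection{Homology of order ideals}\label{ss:homology}

Let $S$ be the set of simple reflections, $\ell$ the length function, and $B(w):=\{x:x\le w\}$. By \cite{BGG}, one can attach signs to the covering relations so that $\partial x:=\sum_{y\lessdot x}\pm y$ squares to zero. For a non-empty order ideal $X\subseteq W$, we denote by $H_r(X)$ the homology of $(\mathbb CX,\partial)$ at the elements of length $r$. By \cite{Bj}, the poset $X\setminus\{e\}$ is the face poset of a regular CW complex, and $H_r(X)$ is the reduced homology of that complex in degree $r-1$. In particular, it depends only on the poset $X$. We call $X$ \emph{acyclic} if all $H_r(X)$ vanish.

If $Xs=X$ or $sX=X$ for some $s\in S$, then $X$ is acyclic, compare \cite[Subsection~4.7]{MT}. Indeed, by the lifting property, ordering the pairs $\{x,xs\}$ by length filters the complex with exact two-term subquotients.

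\subsection{The incidence algebra}

We follow the conventions of \cite{MT}. An $A$-module $M$ consists of finite dimensional spaces $M(x)$, for $x\in W$, with compatible maps $M(x)\to M(y)$ for $y\le x$. The projective cover $P_w$ of $L_w$ is $\mathbb C$ on $B(w)$ and zero elsewhere, and $\Hom_A(P_x,M)=M(x)$.

By \cite[Proposition~4.2]{MT}, the module $L_v$ has a projective resolution whose $i$th term is the sum of all $P_x$ with $x\le v$ and $\ell(v)-\ell(x)=i$. The maps are the inclusions, with the above signs. Applying $\Hom_A(-,P_w)$ gives
\begin{equation}\label{eq:ext-homology}
\Ext^i_A(L_v,P_w)\cong H_{\ell(v)-i}(B(v)\cap B(w)).
\end{equation}
These complexes are defined over $\mathbb Z$, so $\grade(L_v)$ is the same over all fields of characteristic zero.

\subsection{Kazhdan-Lusztig combinatorics}\label{ss:KL}

Let $\{T_x\}$ be the standard basis of the Hecke algebra and let $C'_w=q^{-\ell(w)/2}\sum_xp_{x,w}(q)T_x$ be the Kazhdan-Lusztig basis \cite{KL}. Write $p_{x,w}^{(k)}$ for the coefficient of $q^k$ in $p_{x,w}$. Thus $p^{(0)}_{x,w}$ is $1$ for $x\le w$ and $0$ otherwise. An element $v$ is rationally smooth if and only if $p_{e,v}=1$, if and only if $B(v)$ is rank symmetric \cite{Ca}. We use the following facts from \cite{KL,Lu}.
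\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $x\le_Ly$ or $x\le_Ry$, then $\af(x)\le\af(y)$. In particular, $\af(x)\le\af(y)$ if a reduced word for $x$ is a factor of a reduced word for $y$. The longest element $w_J$ of a parabolic subgroup has $\af(w_J)=\ell(w_J)$.
\item\label{K2} Inversion preserves $\af$ and exchanges $\le_L$ with $\le_R$. Multiplication by $w_0$ on either side reverses both preorders, and $\af(w_0x)=\af(xw_0)$.
\item\label{K3} We have $\af(x)\le\ell(x)-2\deg p_{e,x}$. The elements for which equality holds are the \emph{Duflo involutions}.
\end{enumerate}
We also need a theorem of Mathas \cite{Mat}, see also \cite{Lu2}.
\begin{enumerate}[label=(K\arabic*),start=4]
\item\label{K4} There is a permutation $\sigma$ of $W$, preserving each right cell, such that
$$q^{\ell(w_0)/2}\,C'_v\,T_{w_0}^{-1}\equiv\pm q^{(\af(w_0v)-\af(v))/2}\,C'_{\sigma(v)}$$
modulo the span of all $C'_y$ with $\af(y)>\af(v)$.
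\end{enumerate}
Set $v^\dagger:=\sigma(v)w_0$. Then $\af(v^\dagger)=\af(w_0v)$ and $\af(w_0v^\dagger)=\af(v)$. In $\mathfrak S_n$, the map $\sigma$ evacuates the recording tableau \cite{Mat,Ste}. Right multiplication by $w_0$ transposes both tableaux and evacuates the recording one. Hence $v\mapsto v^\dagger$ transposes both tableaux.

\section{Category $\cO$}\label{sec:O}

\subsection{Normalization and standard facts}

Let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $W$. The block $\cO_0$ has finite global dimension and a Koszul grading, see \cite{Hu,BGS}. The shift $\sh1$ of $\cO_0^{\mathbb Z}$ lowers degrees by one. For objects of the bounded derived categories, we write $\ext^i$ (and $\hom$) in the graded case and $\Ext^i_\cO$ in the ungraded case.

Let $L(y)$, $P(y)$, $\Delta(y)$, $\nabla(y)$ and $T(y)$ be the simple, projective, Verma, dual Verma and tilting modules attached to the weight $y\cdot0$. Each is graded so that its defining copy of $L(y)$ lies in degree zero. We reindex and shift them as follows:
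\begin{gather*}
\sL_w:=L(w_0w)\sh{\ell(w)},\qquad\Delta_w:=\Delta(w_0w)\sh{\ell(w)},\\
\nabla_w:=\nabla(w_0w)\sh{\ell(w)},\qquad\sT_w:=T(w_0w)\sh{\ell(w)}.
\end{gather*}
Thus $\sL_w$ lies in degree $-\ell(w)$, and $\sL_e=\Delta_e=\nabla_e=\sT_e$ is the simple Verma module. In this normalization, the standard results read as follows, see \cite{Hu,BGS,ADL,So,St} and \cite[Section~2]{Ma2}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Every $\Delta_x$ is a graded submodule of $\Delta_{w_0}$. The space $\hom(\Delta_x,\Delta_y)$ is spanned by the inclusion if $x\le y$, and is zero otherwise. The socle of $\Delta_x$ is $\sL_e$, and no other composition factor of $\Delta_x$ is a shift of $\sL_e$.
\item\label{O2} All composition factors of $\Delta_x$ have the form $\sL_z\sh{k}$ with $k\ge0$.
\item\label{O3} The $i$th term of the minimal projective resolution of $\Delta_x$ is generated in degree $i-\ell(x)$. Its top consists of shifts of modules $\sL_z$ with $z\ge x$.
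\item\label{O4} The space $\ext^i(\Delta_x,\nabla_y\sh m)$ is $\mathbb C$ if $x=y$ and $i=m=0$, and is zero otherwise.
\item\label{O5} The space $\ext^i(\sL_v,\nabla_x\sh m)$ has dimension $p^{(k)}_{x,v}$ if $m=2k$ and $i=\ell(v)-\ell(x)-2k$. It is zero for all other $(i,m)$.
\item\label{O6} The module $\sT_w$ has a Verma flag which starts with the submodule $\Delta_w$. It also has a filtration by the modules $\nabla_x\sh{2k}$, in which $\nabla_x\sh{2k}$ occurs $p^{(k)}_{x,w}$ times.
\end{enumerate}
Let $\theta_x$ be the graded indecomposable projective functor with $\theta_xP(e)=P(x)$. It is exact and biadjoint to $\theta_{x^{-1}}$, and $T(w_0w)\cong\theta_wL(w_0)$. Moreover, see \cite[Section~2 and Proposition~1]{Ma2}:
\begin{enumerate}[label=(O\arabic*),start=7]
\item\label{O7} We have $\theta_{x^{-1}}L(y)\neq0$ if and only if $x\le_Ly$. Every composition factor $L(z)$ of this module satisfies $z\le_Ry$.
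\end{enumerate}

\subsection{Extensions to tilting modules}

The next lemma comes from \cite{Ma2,KMM5}. We recall the proof of the lower bound, since this is where multiplication in the Hecke algebra enters.

\begin{lemma}\label{lem:bounds}
If $\Ext^i_\cO(\sL_v,\sT_w)\neq0$, then $w\le_Lw_0v$ and $\af(v)\le i\le\af(w_0w)$.
\end{lemma}

\begin{proof}
By adjunction, $\Ext^i_\cO(\theta_{w^{-1}}\sL_v,\sL_e)\neq0$. By \ref{O7} and \ref{K2}, we get $w\le_Lw_0v$, and $\Ext^i_\cO(\sL_z,\sL_e)\ne0$ for some $z\ge_Rv$. Since $\sL_e=\nabla_e$, the facts \ref{O5}, \ref{K3} and \ref{K1} give
$$i\ge\ell(z)-2\deg p_{e,z}\ge\af(z)\ge\af(v).$$
By \cite[Theorem~17]{Ma2}, the projective dimension of $T(y)$ is $\af(y)$. As $T(y)$ is self-dual, this is also its injective dimension. This gives the upper bound.
\end{proof}

We need a sharp form of the lower bound which applies to complexes. It expresses the perversity of the long intertwining functor, an idea that goes back to \cite{BFO,Lo}. We give a direct proof.

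\begin{proposition}\label{prop:sharp}
For $0\neq X\in\cD^b(\cO_0)$, the least $n$ such that $\Ext^n_\cO(X,\sT_w)\neq0$ for some $w$ equals
$$m:=\min\{\af(x)+j\,:\,[H^{-j}(X):\sL_x]\neq0\}.$$
\end{proposition}

\begin{proof}
We first claim that, for each $x$, there is $w$ such that
\begin{equation}\label{eq:witness}
\af(w_0w)=\af(x)\quad\text{and}\quad\Ext_\cO^{\af(x)}(\sL_x,\sT_w)\neq0.
\end{equation}
Consider the matrix with entries $\sum_i(-1)^i\dim\Ext^i_\cO(\sL_x,\sT_{w_0y})$, for $x,y\in W$. It is invertible, because the Euler form is non-degenerate and both the simple and the indecomposable tilting modules give bases of the Grothendieck group. By Lemma~\ref{lem:bounds}, an entry vanishes unless $\af(x)\le\af(y)$. So the matrix is block triangular with square diagonal blocks, and these blocks are invertible. Hence row $x$ has a non-zero entry with $\af(y)=\af(x)$. By Lemma~\ref{lem:bounds}, only $i=\af(x)$ contributes to this entry. This proves the claim.

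For each $w$, we have the spectral sequence
$$E_2^{p,j}=\Ext_\cO^p(H^{-j}(X),\sT_w)\ \Longrightarrow\ \Ext_\cO^{p+j}(X,\sT_w),$$
whose differentials increase $p$. By Lemma~\ref{lem:bounds}, $E_2^{p,j}=0$ for $p+j<m$. So there are no extensions in degrees below $m$.

Now choose $(x,j)$ attaining $m$, put $p:=\af(x)$, and choose $w$ as in \eqref{eq:witness}. Consider the Serre subcategory generated by all $\sL_z$ with $\af(z)\ge p$. It contains $H^{-j}(X)$. By Lemma~\ref{lem:bounds}, the functors $\Ext^i_\cO(-,\sT_w)$ with $i\neq p$ vanish on it, so $\Ext^p_\cO(-,\sT_w)$ is exact on it. Therefore $E_2^{p,j}\neq0$. The differentials into this term start in total degree $m-1$, so they vanish. The differentials out of it end in columns beyond $p=\af(w_0w)$, so they vanish as well. Thus $\Ext^m_\cO(X,\sT_w)\neq0$.
\end{proof}

\section{The incidence algebra inside category $\cO$}\label{sec:embedding}

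\subsection{The embedding}

By \ref{O1}, the assignment $P_x\mapsto\Delta_x$, sending inclusions to inclusions, is a fully faithful additive functor from projective $A$-modules to $\cO_0^{\mathbb Z}$. Since $A$ has finite global dimension, $\cD^b(A)$ is the homotopy category of bounded complexes of projective modules. Applying our functor termwise, we obtain a triangulated functor
$$\Phi:\cD^b(A)\to\cD^b(\cO_0^{\mathbb Z}).$$
Verma modules have many higher extensions. With our normalization, all of these involve a shift of grading.

\begin{lemma}\label{lem:degree}
Let $N$ be $\Delta_y$ or $\sL_y$. If $\ext^i(\Delta_x\sh m,N)\neq0$, then $m\ge i\ge0$.
\end{lemma}

\begin{proof}
The $i$th term of the minimal projective resolution of $\Delta_x\sh m$ has a non-zero map to $N$. By \ref{O3}, some shift of $\sL_z$, with $z\ge x$, therefore occurs in $N$ in degree $i-\ell(x)-m$. By \ref{O2}, this degree is at most $-\ell(z)\le-\ell(x)$.
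\end{proof}

Let $\cD_{\le0}$ and $\cD_{>0}$ be the triangulated subcategories of $\cD^b(\cO_0^{\mathbb Z})$ generated by all $\Delta_x\sh m$ with $m\le0$ and with $m>0$, respectively.

\begin{proposition}\label{prop:embedding}
The functor $\Phi$ is fully faithful. There are no non-zero morphisms from $\cD_{\le0}$ to $\cD_{>0}$. Every $X\in\cD^b(\cO_0^{\mathbb Z})$ fits into a distinguished triangle $X'\to X\to X''\to X'[1]$ with $X'\in\cD_{\le0}$ and $X''\in\cD_{>0}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}, $\ext^i(\Delta_x,\Delta_y)=0$ for $i\neq0$. So $\Phi$ is bijective on morphisms between homological shifts of the $P_x$. These generate $\cD^b(A)$, and the first claim follows. The second claim is the case $m<0$ of Lemma~\ref{lem:degree}. It implies that the objects which admit a triangle as stated form a triangulated subcategory. This subcategory contains all $\Delta_x\sh m$, hence all simple modules, and hence everything.
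\end{proof}

\subsection{Kazhdan-Lusztig modules}

\begin{definition}
For $w\in W$, the \emph{Kazhdan-Lusztig module} $K_w$ is the $A$-module with
$$K_w(x):=\Hom_\cO(\Delta_x,\sT_w),$$
where $K_w(x)\to K_w(y)$, for $y\le x$, is restriction to $\Delta_y\subseteq\Delta_x$. We set $K:=\bigoplus_wK_w$.
\end{definition}

The inclusions $\Delta_y\subseteq\Delta_x$ have degree zero. So, by \ref{O4} and \ref{O6}, there is a decomposition of $A$-modules
$$K_w=\bigoplus_{k\ge0}K_w^{(k)},\qquad K_w^{(k)}(x):=\hom(\Delta_x\sh{2k},\sT_w),\qquad\dim K^{(k)}_w(x)=p^{(k)}_{x,w}.$$

\begin{proposition}\label{prop:K}
Let $w\in W$.
\begin{enumerate}[label=(\alph*)]
\item All maps $K_w(x)\to K_w(y)$, for $y\le x$, are injective, and $K_w^{(0)}\cong P_w$.
\item For every $A$-module $M$ and all $i$, we have
$$\Ext^i_A(M,K_w)\cong\Ext^i_\cO(\Phi M,\sT_w)\quad\text{and}\quad\Ext^i_A(M,P_w)\cong\ext^i(\Phi M,\sT_w).$$
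\end{enumerate}
\end{proposition}

\begin{proof}
Forget the grading. Since $\sT_w$ has a Verma flag, its socle is a sum of copies of $\sL_e$. So the image of a non-zero map $\Delta_x\to\sT_w$ contains $\sL_e$. By \ref{O1}, such a map is injective, and hence so is its restriction to $\Delta_y$. Now $K^{(0)}_w$ is one-dimensional on $B(w)$, zero elsewhere, and has injective structure maps. Thus it is isomorphic to $P_w$.

Let $Q^\bullet$ be a finite projective resolution of $M$. By the definition of $K_w$, the complexes $\Hom_A(Q^\bullet,K_w)$ and $\Hom_\cO(\Phi Q^\bullet,\sT_w)$ are isomorphic. The second one computes $\Ext^\bullet_\cO(\Phi M,\sT_w)$, because Verma modules have no higher extensions to $\sT_w$, by \ref{O4} and \ref{O6}. This is the first isomorphism in (b), and the second one is its degree zero part.
\end{proof}

The injectivity in (a) is a form of Irving's monotonicity of Kazhdan-Lusztig polynomials \cite{Ir}.

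\subsection{Simple modules}

The object $\Phi L_v$ is the complex of Verma modules
$$0\to\Delta_e\to\dots\to\bigoplus_{x\lessdot v}\Delta_x\to\Delta_v\to0$$
indexed by $B(v)$, with $\Delta_v$ in position zero. The projection $\Delta_v\to\sL_v$ gives a morphism $\Phi L_v\to\sL_v$. Let $N_v$ be its cone.

\begin{proposition}\label{prop:cone}
For every $v$, we have $N_v\in\cD_{>0}$. If $v$ is rationally smooth, then $N_v=0$. Otherwise, $\Phi L_v\not\cong\sL_v$.
\end{proposition}

\begin{proof}
For $m\le0$, consider the induced map
$$\ext^i(\Delta_x\sh m,\Phi L_v)\to\ext^i(\Delta_x\sh m,\sL_v).$$
If $m<0$, both sides vanish by Lemma~\ref{lem:degree}. Let $m=0$. The left side is $\Ext_A^i(P_x,L_v)$, by Proposition~\ref{prop:embedding}, and the right side vanishes for $i\neq0$, by Lemma~\ref{lem:degree}. So both sides vanish unless $i=0$ and $x=v$. In that case both are one-dimensional, and the identity of $\Delta_v$ is sent to the projection. Hence the map is always bijective, and there are no non-zero morphisms from $\cD_{\le0}$ to $N_v$.

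Take a triangle $N'\to N_v\to N''\to N'[1]$ as in Proposition~\ref{prop:embedding}. Then $\hom(N',N')\cong\hom(N',N_v)=0$. So $N'=0$ and $N_v\in\cD_{>0}$.

By \ref{O4}, it follows that $\ext^\bullet(N_v,\nabla_x\sh m)=0$ for $m\le0$. For $m>0$, the same fact gives $\ext^\bullet(\Phi L_v,\nabla_x\sh m)=0$. By \ref{O5}, the spaces $\ext^\bullet(\sL_v,\nabla_x\sh m)$ vanish for all $x$ and all $m>0$ exactly when $v$ is rationally smooth. This proves the last claim. If $v$ is rationally smooth, we get $\ext^\bullet(N_v,\nabla_x\sh m)=0$ for all $x$ and $m$. The modules $\nabla_x\sh m$ generate the derived category, so $N_v=0$.
\end{proof}

The last two claims recover the description of the simple modules with a BGG resolution, compare \cite{BH}. The first claim is what allows us to treat singular $v$.

\section{The main results}\label{sec:main}

\subsection{The formula for the grade}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
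Part (a) is contained in Propositions~\ref{prop:embedding} and~\ref{prop:cone}. By Proposition~\ref{prop:K}(a), the regular module $A\cong\bigoplus_wK_w^{(0)}$ is a direct summand of $K$. This gives the inequality in (b). If $M\ne0$, then $\Phi M\neq0$, and the equality in (b) follows from Proposition~\ref{prop:K}(b) and Proposition~\ref{prop:sharp}. Part (c) follows from (a) and (b).
\end{proof}

\subsection{Intersections via extensions in category $\cO$}

\begin{theorem}\label{thm:comparison}
If $v$ or $w$ is rationally smooth, then, for all $r$,
$$H_r(B(v)\cap B(w))\cong\ext^{\ell(v)-r}(\sL_v,\sT_w).$$
\end{theorem}

\begin{proof}
By \eqref{eq:ext-homology} and Proposition~\ref{prop:K}(b), the left side is $\ext^{\ell(v)-r}(\Phi L_v,\sT_w)$. So it is enough to show that $\ext^\bullet(N_v,\sT_w)=0$. If $v$ is rationally smooth, then $N_v=0$. If $w$ is rationally smooth, then $\sT_w$ is filtered by unshifted modules $\nabla_x$, by \ref{O6}. Since $N_v\in\cD_{>0}$, the vanishing follows from \ref{O4}.
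\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $H_r(B(v)\cap B(w))\neq0$. Theorem~\ref{thm:comparison} and Lemma~\ref{lem:bounds} give $w\le_Lw_0v$ and $\af(v)\le\ell(v)-r\le\af(w_0w)$. Exchanging $v$ and $w$ gives the other pair of inequalities. Inversion is an automorphism of the Bruhat order which preserves rational smoothness. So we also have $w^{-1}\le_Lw_0v^{-1}$, that is, $w\le_Rvw_0$. This proves (a).

If $\af(w_0w)<\af(v)$, then $w\neq v^\dagger$ and the intersection is acyclic by (a). So let $\af(w_0w)=\af(v)$. By (a), the homology is concentrated in degree $\ell(v)-\af(v)$, and it remains to find the Euler characteristic. Since $v$ or $w$ is rationally smooth, the Euler characteristic is the constant term of
$$\chi_{v,w}(q):=\sum_{x\in B(v)\cap B(w)}(-1)^{\ell(x)}\,p_{x,v}(q)\,p_{x,w}(q^{-1}).$$
We have $T_xT_{w_0}^{-1}=\overline{T_{xw_0}}$, where the bar is the Kazhdan-Lusztig involution. The inversion formula \cite[Theorem~3.1]{KL} gives
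$$\overline{T_{xw_0}}=\sum_{u}(-1)^{\ell(x)+\ell(u)}q^{(\ell(u)-\ell(w_0))/2}\,p_{x,u}(q^{-1})\,C'_{uw_0}.$$
Therefore
$$q^{\ell(w_0)/2}\,C'_v\,T_{w_0}^{-1}=\sum_u(-1)^{\ell(u)}q^{(\ell(u)-\ell(v))/2}\,\chi_{v,u}(q)\,C'_{uw_0}.$$
As $\af(ww_0)=\af(v)$, the coefficient of $C'_{ww_0}$ can be read off from \ref{K4}. We find that $\chi_{v,w}=0$ if $w\neq v^\dagger$, while for $w=v^\dagger$ we have
\begin{equation}\label{eq:chi}
\chi_{v,w}(q)=\pm q^{\left((\ell(v)-\af(v))-(\ell(w)-\af(w))\right)/2}.
\end{equation}
Taking constant terms proves (b).
\end{proof}

\begin{example}\label{ex:singular}
The permutations $v=3412$ and $w=4231$ are both singular. We have $B(v)\cap B(w)=B(v)\setminus\{v\}$, which has homology in degree $3$. But $\ell(v)-\af(v)=2$. Moreover, $w\not\le_Lw_0v$, since $\af(w)=3$ and $\af(w_0v)=2$. So both kinds of conclusion in Theorem~\ref{thm:B}(a) need the smoothness assumption.
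\end{example}

\begin{remark}
For arbitrary $v$ and $w$, the filtration in \ref{O6} gives a spectral sequence converging to $\Ext^\bullet_\cO(\sL_v,\sT_w)$. By \ref{O5}, its first page has a summand of dimension $p_{x,v}(1)\,p_{x,w}(1)$ for each $x\in B(v)\cap B(w)$. By Proposition~\ref{prop:sharp}, the least degree which survives for some $w$ is $\af(v)$, for every $v\in W$. The complex of Subsection~\ref{ss:homology} has just one dimension for each such $x$.
\end{remark}

\section{Ordinary grades}\label{sec:ordinary}

\subsection{Cases of equality}

Let $v$ be rationally smooth. By Theorem~\ref{thm:A}(c) and \eqref{eq:ext-homology}, we have $\grade(L_v)=\af(v)$ as soon as one intersection $B(v)\cap B(w)$ has homology in degree $\ell(v)-\af(v)$. For $v=w_J$ we can take $w=e$, which recovers \cite[Theorem~7.1]{MT}. Theorem~\ref{thm:B}(b) supplies another candidate.

\begin{corollary}\label{cor:dagger}
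Let $v$ be rationally smooth, with $\ell(v)-\af(v)=\ell(v^\dagger)-\af(v^\dagger)$. Then $\grade(L_v)=\af(v)$. The numerical condition holds whenever $v^\dagger$ is also rationally smooth.
\end{corollary}

\begin{proof}
For the first claim, take $w=v^\dagger$. If both $v$ and $v^\dagger$ are rationally smooth, then $\chi_{v,v^\dagger}$ is a constant, so the exponent in \eqref{eq:chi} is zero.
\end{proof}

\begin{example}
For $v=34521$ we have $v^\dagger=54123$. Both are smooth, of length $7$ and with $\af$-value $3$. The intersection of their ideals consists of all $x\in\mathfrak S_5$ with $|x(i)-i|\le2$ for all $i$. Its homology is one-dimensional and lies in degree $4$, and $\grade(L_v)=3$.
\end{example}

An element is \emph{boolean} if it is a product of distinct simple reflections. For $W=\mathfrak S_n$, the next statement is the main theorem of \cite{MT}. The element $w$ in the proof is their optimal partner. Theorem~\ref{thm:A} replaces their analysis of all the other intersections.

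\begin{corollary}\label{cor:boolean}
If $v$ is a boolean element of a finite Weyl group, then $\grade(L_v)=\af(v)$.
\end{corollary}

\begin{proof}
The ideal $B(v)$ is the lattice of subsets of the support of $v$, so $v$ is rationally smooth. Orient the Coxeter graph on the support by the order of the letters in $v$. This gives a forest which is the Hasse diagram of a poset, and the linear extensions of this poset are the reduced words for $v$. Let $c$ be the largest size of an antichain. Such an antichain is a factor of some reduced word and consists of commuting letters. So $\af(v)\ge c$, by \ref{K1}.

By Dilworth's theorem, the support is covered by $c$ directed paths, and by no fewer. Choose such a cover of least total length. Then no endpoint of one path lies on another path. Suppose that two of the paths meet. Their intersection is a directed path whose first vertex has two predecessors and whose last vertex has two successors. So a component of the Coxeter graph has either a vertex of degree at least four or two branch vertices. This does not happen in finite type, so the paths are disjoint. Contracting them leaves an oriented forest. Hence they can be numbered $r_1,\dots,r_c$ so that $r_1\cdots r_c$ is a reduced word for $v$.

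For $r_i=a_1\cdots a_b$, let $t_i$ be the word $(a_2\cdots a_b)(a_1\cdots a_{b-1})$. Let $w$ be the Demazure product of $t_1\cdots t_c$. Then $x\le w$ if and only if some reduced word for $x$ is a subword of $t_1\cdots t_c$.

Let $x\le v$. If $x$ contains all letters of some $r_i$, then these occur in the order $a_1,\dots,a_b$ in every reduced word for $x$, and so $x\not\le w$. If $x$ omits a letter $a_j$ of $r_i$, then its letters from $r_i$ after $a_j$ commute with those before $a_j$. Writing the later ones first gives a subword of $t_i$. So $x\le w$ exactly when $x$ omits a letter from each $r_i$.

Thus $B(v)\cap B(w)$ is the face poset of a join of boundaries of simplices, which is a sphere of dimension $\ell(v)-c-1$. By \eqref{eq:ext-homology} and Theorem~\ref{thm:A}(c), we get $\af(v)\le\grade(L_v)\le c\le\af(v)$.
\end{proof}

\subsection{The difference between the two grades}

Dimension shifting along a projective resolution of $K$ gives
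\begin{equation}\label{eq:sandwich}
\grade_K(M)\le\grade(M)\le\grade_K(M)+\mathrm{proj.dim}(K).
\end{equation}
So Theorem~\ref{thm:A}(b) computes the ordinary grade of every module when $K$ is projective.

\begin{example}
In $\mathfrak S_4$, the only non-constant Kazhdan-Lusztig polynomials are $p_{x,3412}=1+q$, for $x\le1324$, and $p_{x,4231}=1+q$, for $x\le2143$. By Proposition~\ref{prop:K}(a), we get $K\cong A\oplus P_{1324}\oplus P_{2143}$. Hence $\grade(L_v)=\af(v)$ for all $22$ smooth permutations, as Marczinzik found by computer.
\end{example}

\begin{example}\label{ex:strict}
The permutation $v=32541$ is smooth, with $\ell(v)=6$ and $\af(v)=4$. The only $w$ which share neither a left nor a right descent with $v$ are $e$, $14235$ and $45123$. For $w=e$, the homology is in degree $0$. For $w=14235$, the intersection is $\{e,s_2,s_3\}$, with homology in degree $1$. For $w=45123$, the intersection is
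$$\{x\in\mathfrak S_5: x(1)\le3,\ x(2)\le3,\ x(4)\ge2,\ x(5)\ge3\}.$$
It is stable under right multiplication by $s_1$, and so is acyclic. Hence $\grade(L_v)=5$, while $\grade_K(L_v)=4$. By \eqref{eq:sandwich}, the module $K$ is not projective for $\mathfrak S_5$.
\end{example}

So the agreement with $\af$ on smooth elements of $\mathfrak S_4$ extends to all Weyl groups as an equality for $\grade_K$, but only as an inequality for the ordinary grade.

\subsection{Auslander's condition}

The algebra $A$ is Auslander regular if and only if, for all $i$ and $v$, every composition factor of the right module $\Ext^i_A(L_v,A)$ has grade at least $i$. The map $w\mapsto w_0w$ identifies $A$ with its opposite algebra. So the condition is that
\begin{equation}\label{eq:auslander}
\Ext^i_A(L_v,P_w)\neq0\quad\Longrightarrow\quad i\le\grade(L_{w_0w})
\end{equation}
for all $v$, $w$ and $i$. Our results show that any failure of \eqref{eq:auslander} involves a singular Schubert variety.

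\begin{corollary}
If $w$ is rationally smooth, then $P_w$ has injective dimension at most $\af(w_0w)$. The implication \eqref{eq:auslander} holds whenever $w_0w$ and at least one of $v$ and $w$ are rationally smooth.
\end{corollary}

\begin{proof}
Suppose that $\Ext^i_A(L_v,P_w)\neq0$ and that $v$ or $w$ is rationally smooth. Then $i\le\af(w_0w)$, by \eqref{eq:ext-homology} and Theorem~\ref{thm:B}(a). If $w_0w$ is rationally smooth, then $\af(w_0w)\le\grade(L_{w_0w})$, by Theorem~\ref{thm:A}(c).
\end{proof}

\section{An application to Kostant's problem}\label{sec:kostant}

Theorem~\ref{thm:comparison} also carries information from the Bruhat order to Lie theory. A simple $\mathfrak g$-module $L$ is \emph{Kostant positive} if $U(\mathfrak g)$ surjects onto the algebra of linear endomorphisms of $L$ which are locally finite for the adjoint action. Otherwise it is \emph{Kostant negative}. Kostant's problem \cite{Jo} is to decide which case holds. We use three known facts, in which modules carry their standard graded lifts.
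\begin{enumerate}[label=(\roman*)]
\item\label{F1} If a simple module $L\in\cO_0$ is Kostant positive, then every homomorphism $\theta_xL\to L$ is the evaluation of a natural transformation $\theta_x\to\mathrm{Id}$. This holds because $\theta_x$ is given by a projective Harish-Chandra bimodule \cite{BG}; compare \cite[Proposition~3]{CM}.
\item\label{F2} The natural transformations $\theta_x\to\mathrm{Id}$ form a graded module over the center of $\cO_0$. Its quotient by the action of the positive part of the center is $\Hom_\cO(P(x),P(e))$, see \cite{Ba}.
\item\label{F3} Koszul-Ringel duality sends $\theta_xL(y)$ to $\theta_{y^{-1}w_0}L(w_0x^{-1})$, see \cite[Theorem~16]{Ma2}. In particular,
$$\ext^i(\theta_{z^{-1}}L(w_0v),\theta_{z^{-1}}L(w_0)\sh{-i})\cong\hom(\theta_{v^{-1}}L(w_0z),L(w_0z)\sh i).$$
\end{enumerate}

By Theorem~\ref{thm:B}(a), the degree $r$ below is the largest one in which homology can occur.

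\begin{theorem}\label{thm:kostant}
Let $d$ be a Duflo involution with $r:=\ell(d)-\af(d)>0$. Suppose that $H_r(B(v)\cap B(d))\neq0$ for some rationally smooth $v$. Then $L(w_0z)$ is Kostant negative for every $z$ in the left cell of $d$.
\end{theorem}

\begin{proof}
Put $i:=\ell(v)-r$, so that $\ell(d)-\ell(v)=\af(d)-i$. By Theorem~\ref{thm:comparison},
$$\ext^i(L(w_0v),\theta_dL(w_0)\sh{\af(d)-i})\neq0.$$
The coefficient of $C'_d$ in $C'_{z^{-1}}C'_z$ contains $q^{\pm\af(d)/2}$, see \cite{Lu}. Hence $\theta_d\sh{\af(d)}$ is a direct summand of $\theta_z\theta_{z^{-1}}$. By adjunction, the left side of \ref{F3} is non-zero. So, for $L:=L(w_0z)$, there is a non-zero homomorphism $\theta_{v^{-1}}L\to L$ of degree $i<\ell(v)$.

Since $v^{-1}$ is rationally smooth, $\Hom_\cO(P(v^{-1}),P(e))$ is one-dimensional and lies in degree $\ell(v)$. The positive part of the center annihilates $L$. So, by \ref{F2}, the evaluation at $L$ of any natural transformation $\theta_{v^{-1}}\to\mathrm{Id}$ is homogeneous of degree $\ell(v)$. By \ref{F1}, the module $L$ is Kostant negative.
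\end{proof}

\begin{corollary}
Let $J\subset S$, and let $s\in S\setminus J$ have at least two neighbors in $J$ in the Coxeter graph. Then $L(w_0z)$ is Kostant negative for every $z$ in the left cell of $d:=sw_Js$.
\end{corollary}

\begin{proof}
Let $t$ and $u$ be two such neighbors. For $y\le w_J$, we have $\ell(sys)=\ell(y)+2$ whenever the support of $y$ contains $t$ or $u$. So $\ell(d)=\ell(w_J)+2$, and $d$ covers $sw_J$, $w_Js$ and the $|J|$ elements $sys$ with $y\lessdot w_J$. But $B(d)$ has only $|J|+1$ atoms, so $p_{e,d}\neq1$. By \ref{K1} and \ref{K3},
$$\ell(w_J)\le\af(d)\le\ell(d)-2\deg p_{e,d}\le\ell(w_J).$$
Thus $d$ is a Duflo involution with $\ell(d)-\af(d)=2$. For the boolean element $v:=tsu$, we have $B(v)\cap B(d)=B(v)\setminus\{v\}$, which has homology in degree $2$. Now apply Theorem~\ref{thm:kostant}.
\end{proof}

\begin{example}
In $\mathfrak S_4$, take $v=s_1s_2s_3$ and $d=s_2s_3s_1s_2=3412$. Then $d$ is the optimal partner of $v$ given by \cite[Lemma~5.4]{MT}. The resulting Kostant negative module is $L(2143)$. It is the first such simple highest weight module that was found in type $A$, by Mazorchuk and Stroppel \cite{MS}.
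\end{example}

\end{document}
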